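# The strong Gelfand subgroups of $F\wr S_n$ for every finite group $F$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Can, She and Speyer classified the strong Gelfand subgroups of $F\wr S_n$ when $|F|=2$. We classify them for every finite group $F$ and every $n\ge7$. Each one contains a conjugate of the derived subgroup of $F\wr S_{n-2}$. Among the resulting candidates, the strong Gelfand property is decided by explicit conditions on representations of $F$ and $F\wr S_2$, in which $n$ enters only arithmetically. For abelian $F$ the answer is a list of four families.

## 1. Introduction

Groups are finite and representations are complex. A subgroup $K\le G$ is *strong Gelfand* if every irreducible representation of $G$ has multiplicity-free restriction to $K$.

### 1.1 Previous results

We shall use the following theorem of Anderson, Humphries and Nicholson.

**Theorem** ([AHN, Theorem 1.2]). *For $n\ge7$, the strong Gelfand subgroups of $S_n$ are, up to conjugacy, $S_n$, $A_n$, $S_{n-1}\times S_1$ and $S_{n-2}\times S_2$.*

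Can, She and Speyer [CSS] listed the strong Gelfand subgroups of $C_2\wr S_n$ for $n\ge8$, and counted them by computer for smaller $n$. For general $F$, they showed that a strong Gelfand subgroup of $F\wr S_n$ has strong Gelfand image in $S_n$. They also settled the subgroups $F\wr B$ with $B\le S_n$ and $n\ge 7$, and gave further examples for abelian $F$. I recall that She has also studied $F$ of prime order. I have not been able to consult that work, and I claim no priority for that case.

The weaker Gelfand property has been decided for particular families of subgroups of wreath products by Benson and Ratcliff [BR], Tout [To] and Scarabotti [Sc]. Turek [Tu] studies multiplicity-free induced characters of $S_n$. I know of no previous classification for a nonabelian $F$, or for general abelian $F$.

### 1.2 The structure theorem

Fix a finite group $F$. Put $G_r=F\wr S_r$, with projection $\pi:G_r\to S_r$. For a group $H$, write $H'$ for its derived subgroup and $\widehat H$ for its group of linear characters. The elements of $I=\operatorname{Irr}(F)$ are called *colours*.

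Let $\mathcal X=\widehat F\times\mathbb Z/2$, written multiplicatively. An element $x=(a,s)$ defines a linear character of every $G_r$ by
$$x\big((f_1,\dots,f_r)\sigma\big)=a(f_1\cdots f_r)\operatorname{sgn}(\sigma)^s .$$
For $r\ge2$ this identifies $\mathcal X$ with $\widehat{G_r}$. We write $\operatorname{sgn}=(1,1)\in\mathcal X$.

Let $k\in\{0,1,2\}$ and $m=n-k$. Choose

- a subgroup $L\le G_k$ with $\pi(L)=S_k$;
- a subgroup $X\le\mathcal X$;
- a homomorphism $c:X\to\widehat L$, written $x\mapsto c_x$.

The associated *standard subgroup* of $G_n$ is
$$K(L,X,c)=\{(g,l)\in G_m\times L:\ x(g)c_x(l)=1\text{ for all }x\in X\}.$$
The possible data $(k,L,X,c)$ form a finite set that does not depend on $n$.

**Theorem A.** *Let $F$ be any finite group and $n\ge7$. Every strong Gelfand subgroup of $G_n$ is conjugate to a standard subgroup. Two standard subgroups are conjugate if and only if they have the same $k$ and $X$, and their pairs $(L,c)$ are conjugate under $G_k$.*

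The bound $7$ is sharp. For $F=1$, the transitive subgroup $PGL_2(5)\le S_6$ is not standard, but it is strong Gelfand because it is the image of $S_5$ under an automorphism.

### 1.3 Which standard subgroups are strong Gelfand

The criterion needs three definitions.

**Associators** (following Stembridge [St]). Let $V$ be an irreducible representation of $H$, fixed under tensoring with $x,y\in\widehat H$. An *$x$-associator* is an invertible operator $T_x$ on $V$ with $T_xh=x(h)hT_x$ for all $h\in H$. It is unique up to a scalar. Define the scalar $\omega_V(x,y)$ by
$$T_xT_y=\omega_V(x,y)\,T_yT_x .$$

**Fillings.** A subgroup $Y\le\mathcal X$ acts on $I$ by $(a,s)\chi=a\chi$. An orbit is *twisted* if its points are fixed by some element of $Y$ of the form $(a,1)$. A *$Y$-filling of size $d$* is a family of integers $r_O\ge0$, indexed by the orbits, such that $\sum_O r_O|O|=d$ and $r_O\neq2$ whenever $O$ is twisted.

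Let $x=(a,s)$ and $y=(b,t)$, and let $O$ be an orbit of $\langle x,y\rangle$. Choose $\chi\in O$ and a basis $(i,j),(i',j')$, of positive determinant, of the lattice $\{(u,v)\in\mathbb Z^2:a^ub^v\chi=\chi\}$. Put
$$w_O(x,y)=\operatorname{sgn}(a|_O)^t\,\operatorname{sgn}(b|_O)^s\;\omega_\chi(a^ib^j,a^{i'}b^{j'}),$$
where $a|_O$ is the permutation of $O$ induced by $a$. This does not depend on the choices (see §2).

**Links.** For $\boldsymbol\psi=(\psi_1,\dots,\psi_k)\in I^k$, put
$$W(\boldsymbol\psi)=\operatorname{Res}_L\operatorname{Ind}_{F^k}^{G_k}(\psi_1\boxtimes\dots\boxtimes\psi_k).$$
Let $\psi^+,\psi^-$ be the two extensions of $\psi\boxtimes\psi$ to $G_2$. We write $\alpha\subseteq M$ if $\alpha\in\operatorname{Irr}(L)$ occurs in $M|_L$.

Let $k\ge1$ and $x=(a,s)\in X$. Write $\ell(\psi)$ for the length of the $\langle x\rangle$-orbit of $\psi$. This orbit is twisted exactly when $s\,\ell(\psi)$ is odd.

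An *$x$-link* consists of $\boldsymbol\psi\in I^k$, integers $j_1,\dots,j_k\ge0$ and $\alpha\in\operatorname{Irr}(L)$ such that, with $\chi_i=a^{j_i}\psi_i$:

- **(L1)** there is an $\langle x\rangle$-filling of size $m-\sum j_i$;
- **(L2)** $\alpha\subseteq W(\boldsymbol\chi)$ and $c_x\alpha\subseteq W(\boldsymbol\psi)$;
- **(L3)** if $k=2$, $\psi_1=\psi_2=\psi$ and $j_1=j_2=j<\ell(\psi)$, then $\alpha\subseteq x^jU$ and $c_x\alpha\subseteq U$ for some $U\in\{\psi^+,\psi^-\}$.

The link is *trivial* if:

- **(T1)** $\{\chi_i\}=\{\psi_i\}$ as multisets, and $c_x\alpha=\alpha$;
- **(T2)** no $\psi_i$ lies in a twisted $\langle x\rangle$-orbit;
- **(T3)** if $k=2$ and $\psi_1\ne\psi_2$ lie in the same orbit, then $j_1+j_2<2\ell(\psi_1)$.

**Theorem B.** *Let $n\ge7$. The subgroup $K(L,X,c)$ is strong Gelfand in $G_n$ if and only if the following hold.*

- **(B1)** *Every $W(\boldsymbol\psi)$ is multiplicity-free.*
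- **(B2)** *For all $x,y\in X$, all $\alpha\in\operatorname{Irr}(L)$ fixed by $c_x$ and $c_y$, and all $\langle x,y\rangle$-fillings $(r_O)$ of size $m$,*
$$\omega_\alpha(c_x,c_y)\prod_O w_O(x,y)^{r_O}=1 .$$
- **(B3)** *For every $x\in X$, every $x$-link is trivial.*

*Conditions (B1) and (B3) are vacuous if $k=0$. Condition (B2) is automatic if $X$ is cyclic.*

The criterion involves no group larger than $F\wr S_2$. Some dependence on the representation theory of $F$ is unavoidable: $G_{n-1}\times L$ is strong Gelfand in $G_n$ exactly when $L$ is strong Gelfand in $F$.

### 1.4 Abelian $F$

For abelian $F$ the conditions can be solved completely. Let $Z=\{(f,\dots,f):f\in F\}\le G_n$ be the central subgroup of scalars. Put $\widehat F[r]=\{a\in\widehat F:a^r=1\}$ and $G_r(X)=\bigcap_{x\in X}\ker x\le G_r$.

**Theorem C.** *Let $F$ be abelian and $n\ge7$. A subgroup $K\le G_n$ is strong Gelfand if and only if $KZ$ is conjugate to one of the following.*

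1. *$G_n(X)$ with $X\le\widehat F[n]\times\mathbb Z/2$. When $n$ is even, we exclude those $X$ that contain both $\operatorname{sgn}$ and an element $(a,0)$ whose order is the largest power of $2$ dividing $n$.*
2. *$G_{n-1}(X)\times F$ with $X\le\widehat F[n-1]\times\mathbb Z/2$ and $\operatorname{sgn}\notin X$.*
3. *$G_{n-2}\times L$, where $L\le G_2$ contains the scalars of $G_2$ and $\pi(L)=S_2$.*
4. *$G_p(X)\times G_2$, where $p=n-2$ is prime and $1\ne X\le\widehat F[p]\times\{0\}$.*

In particular, this covers all the reflection groups $G(r,1,n)$ with $n\ge 7$.

## 2. Preliminaries

**Lemma 2.1.** *Let $K\le G$.*

1. *If $K$ is strong Gelfand in $G$ and $K\le P\le G$, then $K$ is strong Gelfand in $P$, and $P$ is strong Gelfand in $G$.*
2. *Surjective homomorphisms map strong Gelfand subgroups to strong Gelfand subgroups.*
3. *If $Z$ is central in $G$, then $K$ is strong Gelfand if and only if $KZ$ is.*

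*Proof.* A restriction $V|_K$ is multiplicity-free exactly when $\operatorname{End}_K(V)$ is commutative. For (1), every irreducible representation of $P$ occurs in one of $G$, and $\operatorname{End}_P(V)\subseteq\operatorname{End}_K(V)$. For (2), inflate. For (3), $Z$ acts by scalars on each irreducible $V$. ∎

**Representations of $G_r$.** We use the standard description in [JK, §4.4] and [Ma, Chapter I, Appendix B]. The irreducible representations are indexed by *multipartitions* $\lambda=(\lambda(\chi))_{\chi\in I}$ of total size $r$:
$$V_\lambda=\operatorname{Ind}_{\prod_\chi G_{|\lambda(\chi)|}}^{G_r}\ \boxtimes_\chi\big(\chi^{\otimes|\lambda(\chi)|}\otimes S^{\lambda(\chi)}\big).$$
For $x=(a,s)$ we have $xV_\lambda=V_{x\lambda}$, where $(x\lambda)(a\chi)$ is $\lambda(\chi)$ transposed $s$ times.

For $k\le2$, Pieri's rule gives
$$V_\lambda|_{G_m\times G_k}=\bigoplus_{\mu\subseteq\lambda,\ |\mu|=m}V_\mu\boxtimes V_{\lambda/\mu}.\tag{2.1}$$
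If the boxes of $\lambda/\mu$ have colours $\chi_1,\dots,\chi_k$, then $V_{\lambda/\mu}=\operatorname{Ind}_{F^k}^{G_k}(\chi_1\boxtimes\dots\boxtimes\chi_k)$, unless $\lambda/\mu$ is a *domino*, that is, two adjacent boxes of one colour $\chi$. A horizontal domino gives $\chi^+$ and a vertical one gives $\chi^-$. Note that $\operatorname{Ind}_{F^2}^{G_2}(\chi\boxtimes\chi)=\chi^+\oplus\chi^-$.

**Properties of $\omega$.** Since $T_xT_y$ is an $xy$-associator, $\omega_V$ is an alternating bicharacter on the stabilizer of $V$ in $\widehat H$. It does not change when $V$ is tensored with a linear character. Hence $w_O$ is well defined.

The function $\omega$ is multiplicative under outer tensor products. If $V$ is induced from a representation $V_0$ fixed by $x$ and $y$, then $\omega_V(x,y)=\omega_{V_0}(x,y)$. Indeed, an associator of $V_0$ extends to $V$ by $g\otimes v\mapsto x(g)\,g\otimes T_xv$.

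**Lemma 2.2.** *Let $P'\le K\le P$ and $\Xi=\widehat{P/K}$. A representation $M$ of $P$ is multiplicity-free over $K$ if and only if:*

1. *$M$ is multiplicity-free over $P$;*
2. *for every constituent $V$ of $M$, $\omega_V$ is trivial on the stabilizer of $V$ in $\Xi$;*
3. *no two non-isomorphic constituents of $M$ lie in the same $\Xi$-orbit.*

*Proof.* For irreducible $V_1,V_2$, decomposing under $P/K$ gives
$$\operatorname{Hom}_K(V_1,V_2)=\bigoplus_{x\in\Xi}\operatorname{Hom}_P(V_1,xV_2).$$
So the two restrictions share a constituent exactly when $V_1$ and $V_2$ lie in one orbit. Also, $\operatorname{End}_K(V)$ is spanned by the associators, so it is commutative exactly when $\omega_V$ is trivial on the stabilizer. ∎

## 3. Proof of Theorem A

We start with a group-theoretic lemma. Its iterated commutator step is a standard device for subdirect products; compare [BM].

**Lemma 3.1.** *Let $m\ge5$, and let $J\le G_m$ satisfy $\pi(J)\ge A_m$. If $N=J\cap F^m$ projects onto $F^2$ in the first two coordinates, then $J\ge G_m'$.*

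*Proof.* By 2-transitivity, $N$ projects onto $F^2$ in any two coordinates. Let $d_{ij}(f)\in F^m$ have $f$ in position $i$, $f^{-1}$ in position $j$, and $1$ elsewhere. Then
$$[d_{12}(f),d_{13}(g)]=([f,g],1,\dots,1).\tag{3.1}$$
It follows that the $d_{ij}(f)$ generate $B^\circ=\{(f_i):f_1\cdots f_m\in F'\}$. We prove $N\ge B^\circ$ by induction on $|F|$.

Suppose $F$ is abelian, and write it additively. Then $N$ is stable under $A_m$. For $v\in N$, the element $u=v-(1\,2\,3)v$ is supported on $\{1,2,3\}$, and $u_2=v_2-v_1$ can be any element of $F$. Now $u-(2\,4\,5)u=d_{24}(u_2)$ lies in $N$. By 2-transitivity, $N\ge B^\circ$.

Suppose $F$ is nonabelian, and let $T=\{f:(f,1,\dots,1)\in N\}$. Then $T\trianglelefteq F$, and $T^m\le N$ by transitivity. If $T\ne1$, induction applied to $F/T$ gives $N\ge B^\circ$.

Assume $T=1$. For each $j\ge2$, $N$ has an element with arbitrary first coordinate and trivial $j$th coordinate. An iterated commutator of such elements, one for each $j$, is supported on the first coordinate and so is trivial. Thus $F$ is nilpotent, and its centre $C$ is nontrivial. Induction applied to $F/C$ gives $NC^m\ge B^\circ$. Since $(NC^m)'\le N$, equation (3.1) gives $F'\le T$, a contradiction.

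Finally, $G_m/B^\circ\cong F/F'\times S_m$. The derived subgroup of $J/B^\circ$ is therefore $1\times A_m=G_m'/B^\circ$. ∎

Now let $n\ge7$ and let $K$ be strong Gelfand in $G_n$. As in [CSS], $\pi(K)$ is strong Gelfand in $S_n$. By [AHN] we may conjugate so that $K\le G_m\times G_k$, where either

- $k=0$ and $\pi(K)\ge A_n$; or
- $k\in\{1,2\}$ and $\pi(K)=S_m\times S_k$.

Let $J\le G_m$ and $L\le G_k$ be the projections of $K$. Put $N=J\cap F^m$ and $\Gamma=\pi(J)$. By Lemma 2.1, $J\times G_k$ is strong Gelfand in $G_n$, and $J$ is strong Gelfand in $G_m$.

Call $\theta\in\operatorname{Irr}(F^m)$ *spherical* if it has a nonzero $N$-fixed vector. The set of spherical representations is $\Gamma$-stable. If two spherical representations are nontrivial on disjoint sets of coordinates, their tensor product is spherical.

**Lemma 3.2.** *Let $\theta$ be spherical, let $Y\le S_m$ fix $\theta$, and let $\rho\in\operatorname{Irr}(\Gamma\cap Y)$. Then there is an irreducible representation $U$ of $F\wr Y$, lying over $\theta$, such that $(\operatorname{Ind}_{F\wr Y}^{G_m}U)|_J$ contains the inflation of $\operatorname{Ind}_{\Gamma\cap Y}^{\Gamma}\rho$.*

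*Proof.* Inflate $\rho$ to $J_Y=J\cap(F\wr Y)$. By Mackey's formula, the restriction of $\operatorname{Ind}_{J_Y}^{F\wr Y}\rho$ to $F^m$ contains $\operatorname{Ind}_N^{F^m}1$, and hence $\theta$. So some constituent $U$ of $\operatorname{Ind}_{J_Y}^{F\wr Y}\rho$ lies over $\theta$. By reciprocity, $U|_{J_Y}$ contains $\rho$. By Mackey's formula again, $(\operatorname{Ind}U)|_J$ contains $\operatorname{Ind}_{J_Y}^J\rho$. ∎

**Step 1: $J\ge G_m'$.**

Suppose not. By Lemma 3.1, the projection of $N$ to the first two coordinates is proper. So some $\theta=\chi\boxtimes\psi\boxtimes1\boxtimes\dots\boxtimes1$ with $(\chi,\psi)\ne(1,1)$ is spherical. If one of $\chi,\psi$ is trivial, tensor $\theta$ with a suitable $\Gamma$-translate. We may thus assume that both are nontrivial.

Apply Lemma 3.2 with $Y=S_1\times S_1\times S_{m-2}$ and $\rho=1$. The permutation representation of $\Gamma$ on ordered pairs of distinct points contains the standard representation twice. So, for some partition $\nu$ of $m-2$, the representation
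$$M=\operatorname{Ind}_{F\times F\times G_{m-2}}^{G_m}(\chi\boxtimes\psi\boxtimes S^\nu)$$
is not multiplicity-free over $J$. There are three cases.

*Case $\chi\ne\psi$.* Then $M$ is irreducible, a contradiction.

*Case $\chi=\psi$ and $k\ge1$.* Here $M=V_{\mu^+}\oplus V_{\mu^-}$, where $\mu^\pm(1)=\nu$, $\mu^+(\chi)=(2)$ and $\mu^-(\chi)=(1,1)$. Let $\lambda(\chi)=(2,1)$, let $\lambda(1)$ be $\nu$ with $k-1$ boxes added, and let the other components be empty. Then $V_{\lambda/\mu^+}\cong V_{\lambda/\mu^-}$, so $V_\lambda$ contains $M\boxtimes V_{\lambda/\mu^+}$. This is not multiplicity-free over $J\times G_k$, a contradiction.

*Case $\chi=\psi$ and $k=0$.* Tensoring $\theta$ with a translate shows that $\chi^{\boxtimes4}\boxtimes1^{\boxtimes(n-4)}$ is spherical. Its stabilizer in $S_n$ is $Y=S_4\times S_{n-4}$. The induced representations in Lemma 3.2 are then irreducible, so $\Gamma\cap Y$ is strong Gelfand in $\Gamma$.

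However, for $n\ge7$ the partition $(n-3,2,1)$ is not self-conjugate, so $S^{(n-3,2,1)}$ is irreducible on $\Gamma$. By the Littlewood–Richardson rule, its restriction to $Y$ contains $S^{(3,1)}\boxtimes S^{(n-5,1)}$ twice. This is a contradiction.

**Step 2: $K\ge G_m'$.**

We may assume $k\ge1$. The group $R=K\cap G_m$ is normal in $J$, so $\pi(R)$ is trivial or contains $A_m$.

Suppose $\pi(R)=1$. Then $l\mapsto\pi(g)$, for $(g,l)\in K$, is a well-defined surjection $L\to S_m$. The resulting surjection $G_m\times L\to S_m\times S_m$ maps $K$ onto the diagonal. By Lemma 2.1, every tensor product of two irreducible representations of $S_m$ is multiplicity-free. This is false:

- For $m=5$, the square of $S^{(3,1,1)}$ has dimension $36$, while the irreducible degrees sum to $26$.
- For $m\ge6$, the partition $\nu=(m-3,2,1)$ has three removable boxes. Since $S^\nu\oplus (S^\nu\otimes S^{(m-1,1)})=\operatorname{Ind}_{S_{m-1}}^{S_m}\operatorname{Res}S^\nu$, the product $S^\nu\otimes S^{(m-1,1)}$ contains $S^\nu$ twice.

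Hence $\pi(R)\ge A_m$. Choose $g\in R$ over the cycle $(1\,3\,4)$, and let $d=d_{15}(f)\in G_m'\le J$. Then $gdg^{-1}d^{-1}\in R\cap F^m$ has first two coordinates $(f^{-1},1)$. Using $(2\,3\,4)$ and $d_{25}(f)$ gives $(1,f^{-1})$. Lemma 3.1 now gives $R\ge G_m'$.

**Step 3: the data.**

Since $K\ge G_m'$ and $K$ projects onto $L$, we have $K\ge G_m'\times L'$. So $K$ is the common kernel of a group of linear characters $x\boxtimes c$ of $G_m\times L$. Because $K$ projects onto $L$, the character $x$ determines $c$. Thus $K$ is standard.

Conversely, the linear characters of $G_m\times L$ that are trivial on $K(L,X,c)$ are exactly the $x\boxtimes c_x$. Only the identity among them is trivial on $G_m$, so $K(L,X,c)$ projects onto $L$. Also, $\{1,\dots,m\}$ is its only orbit of length greater than $2$. So the subgroup determines its data, and an element conjugating one standard subgroup to another lies in $G_m\times G_k$. Since $G_m$ normalizes $K(L,X,c)$, the conjugacy statement follows. ∎

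## 4. Commutators of associators

The following formula extends a computation of Stembridge [St] for $F=C_2$.

**Proposition 4.1.** *Let $\mu$ be fixed by $x=(a,s)$ and $y=(b,t)$. For each $\langle x,y\rangle$-orbit $O$, let $r_O=|\mu(\chi)|$, where $\chi\in O$. Then*
$$\omega_{V_\mu}(x,y)=\prod_O w_O(x,y)^{r_O}.$$

*Proof.* By the behaviour of $\omega$ under outer products and induction, we may assume that $\mu$ is supported on one orbit $O\ni\chi$, with $r=r_O\ge1$.

The sign factor in $w_O$ is an alternating bicharacter on $\langle x,y\rangle$. Hence both sides are unchanged when $(x,y)$ is transformed by a matrix in $SL_2(\mathbb Z)$. By the Smith normal form, we may assume that the stabilizer lattice of $\chi$ is $p\mathbb Z\times q\mathbb Z$.

The representation $U=\chi^{\otimes r}\otimes S^{\mu(\chi)}$ of $G_r$ is fixed by $x^p$ and $y^q$. Let $A$ and $B$ be the corresponding associators. Each is the $r$th tensor power of an associator of $\chi$, tensored with either the identity or the sign associator of $S^{\mu(\chi)}$. Therefore
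$$AB=\omega_\chi(a^p,b^q)^r\,BA.\tag{4.1}$$

Divide the $pqr$ coordinates into blocks of size $r$, indexed by $D=\mathbb Z/p\times\mathbb Z/q$. Then $V_\mu$ is induced from the irreducible representation
$$M=\boxtimes_{0\le i<p,\ 0\le j<q}\;x^iy^jU$$
of $G_r^D$. We regard $M$ as an isotypic component of $V_\mu$ for the base group $F^{pqr}$. As a vector space, $M=U^{\otimes D}$.

Let $\sigma,\tau\in S_{pqr}$ move block $(i,j)$ to $(i-1,j)$ and to $(i,j-1)$ respectively, preserving the order within blocks. They commute. The associator $T_x$ of $V_\mu$ multiplies all colours by $a^{-1}$, so $R_x=\sigma T_x$ preserves $M$. Likewise $R_y=\tau T_y$ preserves $M$. From the definitions,
$$R_xR_y=\omega_{V_\mu}(x,y)\,x(\tau)\,y(\sigma)^{-1}\,R_yR_x.\tag{4.2}$$

On $M$ we have $R_xg=x(g)(\sigma g\sigma^{-1})R_x$ for $g\in G_r^D$. By Schur's lemma, this relation determines $R_x|_M$ up to a scalar.

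Let $P_\sigma,P_\tau$ be the permutations of the tensor factors of $U^{\otimes D}$ given by $\sigma,\tau$. Let $A_0$ act as $A$ on each factor $(0,j)$ and as the identity elsewhere. Then $P_\sigma A_0$ satisfies the same relation as $R_x$. Indeed, shifting $i$ to $i-1$ accounts for one factor of $x$ when $i\geq 1$, and $A$ supplies the extra $x^p$ needed when $0$ is shifted to $p-1$.

So $R_x|_M$ is proportional to $P_\sigma A_0$. Similarly, $R_y|_M$ is proportional to $P_\tau B_0$, where $B_0$ acts as $B$ on each factor $(i,0)$.

Now $P_\tau$ commutes with $P_\sigma$ and $A_0$, and $P_\sigma$ commutes with $B_0$. The operators $A_0$ and $B_0$ overlap only in the factor $(0,0)$. Hence the scalars in (4.1) and (4.2) are equal. Finally, $x(\tau)=\operatorname{sgn}(b|_O)^{rs}$ and $y(\sigma)=\operatorname{sgn}(a|_O)^{rt}$. ∎

## 5. Proof of Theorem B

Apply Lemma 2.2 to each $V_\lambda$, with $P=G_m\times L$ and $\Xi=\{x\boxtimes c_x:x\in X\}$.

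**The first condition.** By (2.1), it says that every $V_{\lambda/\mu}|_L$ is multiplicity-free. Each of these is a summand of some $W(\boldsymbol\psi)$, and each $W(\boldsymbol\psi)$ occurs among them. So the first condition is (B1).

**The second condition.** A multipartition fixed by $Y\le\mathcal X$ amounts to one partition for each $Y$-orbit, required to be self-conjugate when the orbit is twisted. A self-conjugate partition of $r$ exists exactly when $r\ne2$. So the $Y$-fillings are exactly the size data of $Y$-fixed multipartitions.

Every irreducible representation $V_\mu\boxtimes\alpha$ of $P$ occurs in some $V_\lambda$. By Proposition 4.1, the second condition is therefore (B2). It is automatic for cyclic $X$, because an alternating bicharacter of a cyclic group is trivial.

**The third condition.** It is vacuous for $k=0$, so let $k\ge1$. An *$x$-collision* is a triple $(\lambda,\mu,\alpha)$ with $|\lambda|=n$, $|\mu|=m$ and
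$$\mu\subseteq\lambda,\qquad x\mu\subseteq\lambda,\qquad \alpha\subseteq V_{\lambda/\mu},\qquad c_x\alpha\subseteq V_{\lambda/x\mu}.$$
It is *proper* if $x\mu\ne\mu$ or $c_x\alpha\ne\alpha$. The third condition says that there is no proper collision. So the next proposition completes the proof.

**Proposition 5.1.** *There is a proper $x$-collision for some $x\in X$ if and only if there is a nontrivial $x$-link for some $x\in X$.*

*Proof.* Let $x=(a,s)$. Orbits below are $\langle x\rangle$-orbits.

**Shapes.** Suppose $\mu,x\mu\subseteq\lambda$. Let $\chi_i$ be the colours of the boxes of $\lambda/\mu$, and $\psi_i$ those of $\lambda/x\mu$. Call these colours *sites*. With $d(\theta)=|\mu(\theta)|$, we have
$$|\lambda(\theta)|=d(\theta)+\#\{i:\chi_i=\theta\}=d(a^{-1}\theta)+\#\{i:\psi_i=\theta\}.\tag{5.1}$$
If $\theta$ is not a site, then
$$\lambda(\theta)=\mu(\theta)=(x\mu)(\theta),\quad\text{which is }\mu(a^{-1}\theta)\text{ transposed }s\text{ times}.\tag{5.2}$$

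Form a directed multigraph on $I\cup\{*\}$, with $d(\theta)$ arcs $\theta\to a\theta$, and with arcs $*\to\psi_i$ and $\chi_i\to*$. By (5.1), indegree equals outdegree at every vertex. A component that avoids $*$ and has an arc contains a directed cycle, so it is a whole orbit without sites.

Cut an Euler circuit of the component of $*$ at its visits to $*$. After renumbering the $\chi_i$, we get walks from $\psi_i$ to $\chi_i=a^{j_i}\psi_i$, of lengths $j_i\ge0$. On the orbits containing sites,
$$d(\theta)=\#\{(i,h):0\le h<j_i,\ a^h\psi_i=\theta\}.\tag{5.3}$$

Consider the special case $\psi_1=\psi_2=\psi$ and $j_1=j_2=j<\ell(\psi)$. Then both skew shapes are dominoes, and
$$V_{\lambda/\mu}=x^jV_{\lambda/x\mu}.\tag{5.4}$$
Indeed, for $j=0$ both shapes equal $\lambda(\psi)$. For $j>0$, the shape $\lambda/x\mu$ is $\mu(\psi)$, and $\lambda/\mu$ is $(x\mu)(a^j\psi)$. By (5.2), the latter is $\mu(\psi)$ transposed $sj$ times.

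**From a proper collision to a nontrivial link.** Given a proper collision, take $\boldsymbol\psi$ and the $j_i$ as above. On the orbits without sites, $\mu$ is $x$-fixed, which gives (L1). Condition (L2) is clear, and (L3) follows from (5.4). So we have a link.

Suppose that it is trivial. Then $c_x\alpha=\alpha$, so $x\mu\ne\mu$. By (T1) and (5.1), $d$ is constant on orbits, and $\mu$ and $x\mu$ can differ only at the $\psi_i$. Say they differ at $\psi_1$, and put $\ell=\ell(\psi_1)$.

If $\psi_1$ is the only site in its orbit, then $(x\mu)(\psi_1)$ is $\mu(\psi_1)$ transposed $s\ell$ times. So $s\ell$ is odd, contradicting (T2).

Otherwise $\psi_2\ne\psi_1$ lies in the same orbit. Two distinct partitions of the same size have size at least $2$. So $j_1+j_2=\ell\,d(\psi_1)\ge2\ell$, contradicting (T3).

**Realizing a link.** Given an $x$-link, we construct an $x$-collision with the same $\alpha$ and the same colours $\boldsymbol\chi,\boldsymbol\psi$.

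By adding multiples of orbit lengths to the $j_i$, we may assume that the filling in (L1) vanishes on the orbits of the $\psi_i$. This leaves a link, and it preserves nontriviality. On the other orbits, let $\lambda=\mu$ be $x$-fixed with the sizes given by the filling. On the orbits of the $\psi_i$, define $d$ by (5.3). The two right-hand expressions in (5.1) then agree. Call their common value $e(\theta)$.

Let $\nu_0=\varnothing$, and let $\nu_r=(\lfloor r/2\rfloor+1,1^{\lceil r/2\rceil-1})$ for $r\ge1$. Write $\mathsf T$ for transposition. These hooks have two properties:

- if $r<r'$, each of $\nu_r,\nu_r^{\mathsf T}$ is contained in each of $\nu_{r'},\nu_{r'}^{\mathsf T}$;
- if $r\ge1$, then $\nu_{r+2}/\nu_r$ is not a domino.

At each site $\theta$, choose $\mu(\theta)\in\{\nu_{d(\theta)},\nu_{d(\theta)}^{\mathsf T}\}$ freely. Define $\mu$ and $\lambda$ on the rest of these orbits by (5.2). At a site, $e(\theta)$ strictly exceeds at least one of $|\mu(\theta)|$ and $|(x\mu)(\theta)|$. So one of $\nu_{e(\theta)},\nu_{e(\theta)}^{\mathsf T}$ contains both partitions; take it as $\lambda(\theta)$. Now $\mu,x\mu\subseteq\lambda$, with the required colours.

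Suppose the two skew shapes are not both dominoes. Transposition interchanges horizontal and vertical dominoes, so (L2) shows that $(\lambda,\mu,\alpha)$ or $(\lambda^{\mathsf T},\mu^{\mathsf T},\alpha)$ is a collision.

Both shapes can be dominoes only if $\psi_1=\psi_2=\psi$ and $\chi_1=\chi_2=\chi$. In that situation there are two cases.

- If $d(\chi)=0$, then $j_1=j_2<\ell(\psi)$. By (5.4) and (L3), one of the two triples is again a collision.
- If $d(\chi)=r\ge1$, choose $\mu(\chi)=\nu_r$ and arrange that $\lambda(\chi)=\nu_{r+2}$. For $\chi=\psi$ this is an allowed choice. For $\chi\ne\psi$, the partition $\lambda(\chi)=(x\mu)(\chi)$ is $\mu(\psi)$ transposed a fixed number of times, so we choose $\mu(\psi)$ accordingly. Then $\lambda/\mu$ is not a domino, and the previous paragraph applies.

**From a nontrivial link to a proper collision.** If (T1) fails, the collision just constructed is proper. So assume (T1). Then $\alpha=c_x\alpha\subseteq W(\boldsymbol\psi)$.

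*Suppose (T2) fails*, say at $\psi_1$. Put $\ell=\ell(\psi_1)$. Then $y=x^\ell=(a^\ell,1)$ fixes $\psi_1$, and $c_y\alpha=\alpha$.

Let $\kappa=\nu_{m+1}$ if $m$ is even, and let $\kappa$ be $\nu_m$ with the box $(2,2)$ added if $m$ is odd. Then $\kappa$ is self-conjugate. Since $m\ge5$, the last box of its first row is removable. Let $\mu$ be supported at $\psi_1$, with value $\kappa$ minus that box. Then $y\mu=\mu^{\mathsf T}\ne\mu$, and both lie in $\kappa$.

For $k=1$, let $\lambda$ be $\kappa$ in colour $\psi_1$. For $k=2$, add a further box of colour $\psi_2$, placed at the end of the first row of $\kappa$ if $\psi_2=\psi_1$. Then $\lambda/y\mu$ is not a domino. After transposing if necessary, $(\lambda,\mu,\alpha)$ is a proper $y$-collision.

*Suppose (T2) holds and (T3) fails.* Write $\psi_2=a^h\psi_1$ with $0<h<\ell=\ell(\psi_1)$. By (T1), $j_1+j_2=r\ell$ for an integer $r$, and $r\ge2$. On this orbit, let $\mu(a^i\psi_1)$ be

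- $(r)$ transposed $si$ times, for $0\le i<h$;
- $(r-1,1)$ transposed $si$ times, for $h\le i<\ell$.

On the other orbits, use the filling as before. Since $s\ell$ is even, $\mu$ and $x\mu$ differ by moving one box at $\psi_1$ and one at $\psi_2$, and they agree elsewhere. So $(\mu\cup x\mu,\mu,\alpha)$ is a proper collision. ∎

This proves Theorem B.

## 6. Proof of Theorem C

By Lemma 2.1 and Theorem A, it suffices to decide which standard subgroups containing $Z$ are strong Gelfand. A standard subgroup contains $Z$ exactly when $L$ contains the scalars of $G_k$ and
$$c_x(f,\dots,f)=a(f)^{-m}\qquad\text{for all }x=(a,s)\in X,\ f\in F.\tag{6.1}$$
For $k=0$, this reads $a^n=1$.

Condition (B1) always holds. Indeed, $W(\boldsymbol\psi)$ is linear for $k=1$. For $k=2$, it is induced from a linear character of the index-two subgroup $L_0=L\cap F^2$.

The colours form the group $\widehat F$, and the orbits of $Y=\langle(a,s),(b,t)\rangle$ are the cosets of $D=\langle a,b\rangle$. They are twisted exactly when $\operatorname{sgn}\in Y$. All of them have the same weight
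$$w=\epsilon(a)^t\epsilon(b)^s,$$
where $\epsilon$ is the sign of the regular action of $D$. Here $\epsilon(a)=-1$ exactly when $\langle a\rangle$ has even order and odd index in $D$.

If $\operatorname{sgn}\notin Y$, then $w=1$. To see this, note that $Y\cong D$. If the Sylow 2-subgroup of $D$ is noncyclic, then $\epsilon=1$. If it is cyclic, every alternating $\{\pm1\}$-valued bicharacter of $Y$ is trivial. Consequently:
$$\text{(B2) holds whenever }\operatorname{sgn}\notin X\text{ and }c\text{ is trivial.}\tag{6.2}$$

**The case $k=0$.** Condition (B2) fails exactly when some pair in $X$ has $w=-1$ and $n/|D|$ is an odd integer.

Suppose this happens. Then $\operatorname{sgn}\in X$, and one of $\langle a\rangle,\langle b\rangle$ has even order and odd index in $D$. So $n$ is even, and $X$ contains an element $(a_0,0)$ whose order is the 2-part of $n$. Conversely, for even $n$, such an element paired with $\operatorname{sgn}$ violates (B2). This gives family 1.

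**The case $k=1$.** Here $L=F$ and $c_x=a^{-m}$. For each $x\in X$, the choice $\psi_1=1$, $j_1=m$, $\alpha=a^m$ is a link. If it is trivial, then $a^m=1$ by (T1), and $x\ne\operatorname{sgn}$ by (T2).

Conversely, suppose these two conditions hold for all $x\in X$. Then $c$ is trivial and no orbit is twisted. Every link has $\chi_1=\alpha=\psi_1$, so it is trivial. Together with (6.2), this gives family 2.

**The case $k=2$.** If $X=1$, all three conditions hold. This gives family 3.

Now assume (B3), and let $1\ne x=(a,s)\in X$. Choose any extension $\gamma_1\boxtimes\gamma_2$ of $c_x|_{L_0}$ to $F^2$. By (6.1), $\gamma_1\gamma_2=a^{-m}$. Take
$$\boldsymbol\psi=(1,\gamma_1a),\qquad (j_1,j_2)=(1,m-1),\qquad\text{so that}\quad\boldsymbol\chi=(a,\gamma_2^{-1}).$$
Then $(\gamma_1\chi_1,\gamma_2\chi_2)=(\psi_2,\psi_1)$, so $c_xW(\boldsymbol\chi)=W(\boldsymbol\psi)$. Hence any constituent $\alpha$ of $W(\boldsymbol\chi)$ gives a link, and this link must be trivial.

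- By (T2), $x\ne\operatorname{sgn}$, so $a\ne1$.
- By (T1), $\gamma_1=\gamma_2=1$. The extension was arbitrary, so $L_0=F^2$ and $L=G_2$. Also $a^m=1$.
- By (T3), $m<2\operatorname{ord}(a)$, so $a$ has order $m$.

Thus $X$ embeds in $\widehat F$, and all its nonidentity elements have order $m$. So $m$ is a prime, and it is odd because $m\ge5$. It follows that $s=0$. The character $c_x$ has odd order and is trivial on $F^2$, so it is trivial. We are in family 4.

Conversely, take a group in family 4. Since $L=G_2$ and $c$ is trivial, (L2) implies (T1). No orbit is twisted. An orbit with more than one point has length $m$, while $j_1+j_2\le m$, so (T3) holds. Finally, (B2) holds by (6.2). ∎

**Recovering $K$ from $KZ$.** Let $M$ be one of the listed groups. The subgroups $K$ with $KZ=M$ are the kernels of the homomorphisms $M\to Z/Z_0$ that extend the quotient map, as $Z_0$ runs over the subgroups of $Z$.

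As a check, take $F=C_2$ and $n$ odd. The list has eight classes of groups $M$:

| Family | $M$ | $G_n$-classes of complements to $Z$ in $M$ |
|---|---|---|
| 1 | $G_n$; $F\wr A_n$ | 2; 1 |
| 2 | $G_{n-1}\times F$; the two groups with $X\ne1$ | 4; 2; 2 |
| 3 | $G_{n-2}\times L$ with $L\cong G_2$; $C_2^2$; $C_4$ | 8; 6; 4 |

This gives $8+29=37$ classes, in agreement with the computer count for $n=7$ in [CSS].

## 7. Consequences for arbitrary $F$

**Corollary 7.1.** *For $n\ge7$, every strong Gelfand subgroup of $F\wr S_n$ has index at most $n^2|F|^3$. For fixed $F$, the number of conjugacy classes of such subgroups is eventually periodic in $n$.*

*Proof.* A standard subgroup has index $\binom nk[G_k:L]\,|X|\le\binom n2|F|^2\cdot2|F|$.

Now fix the data $(k,L,X,c)$. Condition (B1) does not involve $n$. A failure of (B2) or (B3) is witnessed by integers $r_O$ and $j_i$. Apart from finitely many small values, each of these matters only through its residue modulo a fixed integer. So the failing values of $m$ form a finite union of translates of finitely generated submonoids of $\mathbb N$. Such a set is eventually periodic. ∎

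**Corollary 7.2.** *Let $F$ be perfect and $n\ge7$. Up to conjugacy, the strong Gelfand subgroups of $G_n$ are:*

1. *$G_n$ and $F\wr A_n$;*
2. *$G_{n-k}\times L$, where $k\in\{1,2\}$, $\pi(L)=S_k$, and every $W(\boldsymbol\psi)$ is multiplicity-free;*
3. *the kernel of $\operatorname{sgn}\boxtimes\gamma$ on a group as in (2), where $\gamma\in\widehat L$ has order two and, for every $\boldsymbol\psi$, the representations $W(\boldsymbol\psi)$ and $\gamma W(\boldsymbol\psi)$ have no common constituent.*

*Proof.* Here $X\le\langle\operatorname{sgn}\rangle$, so (B2) is automatic. For $x=\operatorname{sgn}$, every orbit is twisted, so (B3) says that there is no link. Every link has $\boldsymbol\chi=\boldsymbol\psi$. Taking $j_1=m$, and $j_2=0$ if $k=2$, shows that a link exists exactly when (L2) can be satisfied. ∎

The last two examples show behaviour that does not occur for abelian $F$.

**Example 7.3.** Let $F=Q_8$, $k=0$ and $X=\widehat F\times\{0\}$. For a generating pair of $X$, the four linear characters form an orbit of weight $1$. The character of degree two forms an orbit of weight $-1$, since its restriction to $F'$ is not multiplicity-free. By (B2), for $n\ge7$ the subgroup
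$$\{(f_1,\dots,f_n)\sigma:\ f_1\cdots f_n\in\{\pm1\}\}$$
is strong Gelfand in $Q_8\wr S_n$ exactly when $n$ is even.

**Example 7.4.** Let $F$ be extraspecial of order $p^3$, with $p$ odd, and let $a,b$ generate $\widehat F$. Then the kernel of $(a,0)\boxtimes(b,0)$ on $G_{n-2}\times G_2$ is strong Gelfand in $G_n$ for every $n\ge7$. It contains the centre of $G_n$, but it is not the product of its two projections.

Only (B3) needs checking. After replacing $a,b$ by equal powers, it suffices to treat $x=(a,0)$. Any link satisfies
$$\{ba^{j_1}\psi_1,\ ba^{j_2}\psi_2\}=\{\psi_1,\psi_2\}.$$
If exactly $e\in\{1,2\}$ of the $\psi_i$ were linear, multiplying the linear members would give $b^e\in\langle a\rangle$, which is false. So both $\psi_i$ are nonlinear, and hence fixed by $\widehat F$. The character $c_x$ has odd order and permutes the at most two constituents of $W(\boldsymbol\psi)$, so it fixes them. Thus every link is trivial.

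## References

[AHN] G. Anderson, S. P. Humphries and N. Nicholson, *Strong Gelfand pairs of symmetric groups*, J. Algebra Appl. 20 (2021), 2150054.

[BR] C. Benson and G. Ratcliff, *A family of finite Gelfand pairs associated with wreath products*, Colloq. Math. 152 (2018), 65–78.

[BM] M. R. Bridson and C. F. Miller III, *Structure and finiteness properties of subdirect products of groups*, Proc. Lond. Math. Soc. (3) 98 (2009), 631–651.

[CSS] M. B. Can, Y. She and L. Speyer, *Strong Gelfand subgroups of $F\wr S_n$*, arXiv:2005.11200.

[JK] G. James and A. Kerber, *The Representation Theory of the Symmetric Group*, Addison-Wesley, 1981.

[Ma] I. G. Macdonald, *Symmetric Functions and Hall Polynomials*, 2nd ed., Oxford University Press, 1995.

[Sc] F. Scarabotti, *Permutation representations of wreath products of finite groups*, arXiv:2611.40046.

[St] J. R. Stembridge, *The projective representations of the hyperoctahedral group*, J. Algebra 145 (1992), 396–453.

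[To] O. Tout, *Gelfand pairs involving the wreath product of finite abelian groups with symmetric groups*, arXiv:2004.05900.

[Tu] P. Turek, *Multiplicity-free induced characters of symmetric groups*, arXiv:2309.07761.
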